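\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{a4}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\HH{{\mathcal H}}
\def\CAR{{\rm CAR}}
\def\inv{^{-1}}
\def\eins{\mathbf 1}

\begin{document}
\title{Multilocal Fermionization\\ from a Difference Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rehren and Tedesco showed that one real chiral Fermi field is
isomorphic to $n$ such fields, with the vacuum preserved, and that the
isomorphism diagonalizes the Casini--Huerta modular flow of a
symmetric $n$-interval. We obtain both facts from one identity, the
factorization of $z^n-w^n$. The argument uses no mode expansion of the
fields and no sums over roots of unity, and it derives the
Casini--Huerta formula instead of starting from it. With partial
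fractions in place of the geometric sum, the same proof applies to
arbitrary $n$-intervals.
\end{abstract}

\section{Introduction}

The vacuum of a chiral Fermi field is invariant under M\"obius
transformations for an elementary reason: the difference quotient of
a M\"obius map is a product,
\begin{equation}\label{moeb}
\frac{\gamma(z)-\gamma(w)}{z-w}=\sqrt{\gamma'(z)}\,\sqrt{\gamma'(w)}\,.
\end{equation}
For a map of higher degree this is no longer true.

Rehren and Tedesco \cite{RT} found that the map $z\mapsto z^n$
nevertheless gives a vacuum-preserving isomorphism $\beta$, provided
that one field is traded for $n$ fields (their Props.\ 1 and 2). They
also showed that $\beta$ intertwines the modular groups of an interval
and of its $n$-th root, and identified it with the transformation that
diagonalizes the ``modular mixing'' of Casini and Huerta \cite{CH,LMR}
(their Prop.\ 3 and its proof). These statements together are the
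theorem we are concerned with.

In \cite{RT}, the isomorphism is verified on Fourier modes, or on
two-point functions. Its identification with the modular mixing takes
a second, unrelated computation. One starts from the formula of
\cite{CH}, diagonalizes the coefficient matrix of its differential
equation by a summation over roots of unity, integrates the equation,
and compares the result with $\beta$.

Our proof rests on the remark that the difference quotient of $z^n$ is
a sum of $n$ products,
\begin{equation}\label{geom}
\frac{z^n-w^n}{z-w}=\sum_{k=1}^n z^{k-1}\,w^{n-k},
\end{equation}
one for each field. This identity is read in two ways.

For $z^n=w^n$, it says that the coefficients of $\beta$ form a unitary
matrix. This gives the isomorphism, and the vacuum is preserved because
the coefficients are holomorphic (Sect.\ 2).

For $z^n\neq w^n$, it is the modular mixing matrix, already in
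integrated form (Sect.\ 3).

Neither step refers to the rotation symmetry of $z^n$, so that
arbitrary $n$-intervals are covered as well (Sect.\ 4). The Ramond
isomorphism of \cite{RT} is a by-product (Sect.\ 5).

We claim no priority for the statements. The isomorphism has been
studied further in Tedesco's thesis \cite{T}, and by path integrals in
\cite{W}. The multi-interval flow has been rederived from the
eigenfunctions of the two-point kernel \cite{ACHP}, from the KMS
condition \cite{H}, and from the resolvent \cite{EFRS}; the last two
papers give it in integrated form. The closest to our argument is
\cite[Eq.\ (2.55)]{ACHP}, where the partial fraction identity of
Sect.\ 4 serves to check the completeness of the eigenfunctions. The
one-particle unitary $W$ below is known in operator theory: it goes
back to Rochberg \cite{Ro}, and is obtained from the Wold decomposition
and Beurling's theorem in \cite[Thm.\ 3.3]{CMS}. In that language, our
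functions $e_k$ are an orthonormal basis of a model space,
\eqref{fact} and \eqref{real} express its reproducing kernel and its
conjugation \cite{GR}, and \eqref{orth} is a finite case of Clark's
theorem \cite{Cl}. None of these results is used. Our only inputs are
the definition of the vacuum and, in Sect.\ 3, the modular group of a
single interval; both are also inputs of \cite{RT}.

\medskip

{\bf Remark:} For the bare isomorphism attached to $z^n$, the
renumbering of modes in \cite{RT} already takes only a few lines. Our
proof of that part is of comparable length, and we do not claim that it
is shorter. The simplification concerns the theorem as a whole: the
same few lines now also yield the modular mixing, and the second
computation disappears, together with the result of \cite{CH} on which
it rests.

\section{The isomorphism}

We use the compact picture of \cite{RT}, omitting the hats. Let
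$\HH=L^2(S^1,|dz|/2\pi)$, let $\HH_+$ be the closure of the polynomials
in $z$, and put $(\Gamma f)(z)=\overline{zf(z)}$. The algebra
$\CAR(S^1)$ is the C*-algebra defined by generators
$\psi(f)=\oint f(z)\psi(z)\frac{dz}{2\pi i}$, linear in $f\in\HH$, and
the relations
\begin{equation}\label{car}
\psi(f)^*=\psi(\Gamma f),\qquad
\{\psi(f)^*,\psi(h)\}=\langle f,h\rangle .
\end{equation}
The vacuum $\omega$, with two-point function $1/(z-w)$, is the unique
state for which $\omega\big(\psi(f)^*\psi(f)\big)=0$ for all
$f\in\HH_+$ \cite{A}.

For $n$ fields $\phi^{(k)}$, fix an involution $k\mapsto k^*$ of
$\{1,\dots,n\}$. The algebra $\CAR^n(S^1)$ and its vacuum are defined
in the same way, with generators $\phi(g)=\sum_k\phi^{(k)}(g_k)$ for
$g\in\HH^n$, with $(\Gamma g)_k=\Gamma g_{k^*}$, and with $\HH_+^n$ in
place of $\HH_+$. An index $k=k^*$ labels a real field, and a pair
$k\neq k^*$ labels a complex field, which is two real ones. Formulae
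for fields at a point are shorthand for their smeared versions.

Let $\theta$ be a Blaschke product of degree $n$, i.e., a rational
function of degree $n$ that maps the unit disc and the unit circle into
themselves. It covers $S^1$ $n$ times, with
$z\theta'/\theta=|\theta'|>0$. We say that rational functions
$e_1,\dots,e_n$ without poles in the closed disc {\em factorize}
$\theta$ if
\begin{gather}
\frac{\theta(z)-\theta(w)}{z-w}=\sum_k e_k(z)\,e_{k^*}(w),
\label{fact}\\
e_{k^*}=\theta\cdot\Gamma e_k\quad\hbox{on }S^1. \label{real}
\end{gather}
By \eqref{geom}, the case of \cite{RT} is
\begin{equation}\label{sym}
\theta(z)=z^n,\qquad e_k(z)=z^{k-1},\qquad k^*=n+1-k .
\end{equation}

\medskip

{\bf Proposition 1:} {\sl If $e_1,\dots,e_n$ factorize $\theta$, then
\begin{equation}\label{beta}
\beta\big(\phi^{(k)}(\zeta)\big)
=\sum_{z:\,\theta(z)=\zeta}\frac{e_{k^*}(z)}{\theta'(z)}\,\psi(z)
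\end{equation}
defines a vacuum-preserving $*$-isomorphism
$\beta:\CAR^n(S^1)\to\CAR(S^1)$. For every interval $I$, it maps
$\CAR^n(I)$ onto $\CAR(\theta\inv(I))$.}

\medskip

{\em Proof:} After smearing and substituting $\zeta=\theta(z)$,
\eqref{beta} reads
\[
\beta(\phi(g))=\psi(Wg),\qquad Wg=\sum_k e_{k^*}\cdot(g_k\circ\theta).
\]
Let $z_1,\dots,z_n$ be the preimages of $\zeta\in S^1$. By
\eqref{real} and \eqref{fact},
\begin{equation}\label{orth}
\sum_k\overline{e_{k^*}(z_j)}\,e_{k^*}(z_l)
=\frac{z_j}{\zeta}\sum_k e_k(z_j)\,e_{k^*}(z_l)
=\delta_{jl}\,|\theta'(z_j)| ,
\end{equation}
so the square matrix
$U(\zeta)_{jk}=|\theta'(z_j)|^{-1/2}\,e_{k^*}(z_j)$ is unitary. The
change of variables
$f\mapsto\big(|\theta'(z_j)|^{-1/2}f(z_j)\big)_j$ is a unitary
$\HH\to\HH^n$, and it turns $Wg$ into $U(\zeta)g(\zeta)$. Hence $W$ is
unitary, and maps $L^2(I)^n$ onto $L^2(\theta\inv(I))$.

By \eqref{real}, $\Gamma\big(e_{k^*}\cdot(h\circ\theta)\big)
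=e_k\cdot\big((\Gamma h)\circ\theta\big)$ for $h\in\HH$, that is,
$\Gamma W=W\Gamma$. Thus $W$ respects the relations \eqref{car}, and
$\beta$ is a $*$-isomorphism.

Finally, $W$ maps polynomials to functions holomorphic on the closed
disc, so that $W\HH_+^n\subset\HH_+$. Therefore $\omega\circ\beta$ has
the property that characterizes the vacuum. \hfill$\square$

\medskip

Inserting \eqref{sym}, with $\eps=e^{2\pi i/n}$, gives Prop.\ 2 of
\cite{RT}, and for $n=2$ their Prop.\ 1:

\medskip

{\bf Corollary 1:} {\sl The assignment
\[
\phi^{(k)}(z^n)\mapsto\frac1n\sum_{j=1}^{n}(\eps^jz)^{1-k}\,\psi(\eps^jz)
\qquad(k=1,\dots,n)
\]
extends to a vacuum-preserving $*$-isomorphism
$\CAR^n(S^1)\to\CAR(S^1)$.}

\section{Modular mixing}

Let $I\subset S^1$ be an open, non-dense interval, and let
$X\mapsto\zeta(X)$ be a M\"obius map that takes the upper half-plane
onto the disc and $\RR_+$ onto $I$. We use the single-interval theorem
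(\cite{FG,BGL}, and \cite{DLR} for Fermi fields): the vacuum is cyclic
and separating for the von Neumann algebra of the fields $\phi^{(k)}$
in $I$, and its modular group acts on each of the fields
$\chi(X)=\sqrt{\zeta'(X)}\,\phi^{(k)}(\zeta(X))$, $X>0$, by
\begin{equation}\label{dil}
\sigma_t\big(\chi(X)\big)=e^{-\pi t}\,\chi(e^{-2\pi t}X).
\end{equation}

The set $E=\theta\inv(I)$ is an $n$-interval, i.e., a union of $n$ open
intervals with disjoint closures. For \eqref{sym}, it is the symmetric
$n$-interval $\sqrt[n]{I}$. Let $z_j(X)$ be the preimage of $\zeta(X)$
in the $j$-th component. Fix continuous branches of all square roots,
and let $\Psi(X)$ be the column of fields
$\Psi_j(X)=\sqrt{z_j'(X)}\,\psi(z_j(X))$.

\medskip

{\bf Proposition 2:} {\sl The isomorphism $\beta$ intertwines the
vacuum modular groups of $n$ fields in $I$ and of one field in $E$. The
latter acts by
\begin{equation}\label{flow}
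\sigma_t\big(\Psi(X)\big)=e^{-\pi t}\,O(X,Y)\,\Psi(Y),
\qquad Y=e^{-2\pi t}X,
\end{equation}
where $O(X,X)=\eins$ and, for $X\neq Y$,
\begin{equation}\label{mix}
O(X,Y)_{jl}=\frac{X-Y}{z_j(X)-z_l(Y)}\,\sqrt{z_j'(X)}\,\sqrt{z_l'(Y)}\,.
\end{equation}}

{\em Proof:} By Prop.\ 1, $A\Omega\mapsto\beta(A)\Omega$ extends to a
unitary between the vacuum Hilbert spaces. It maps the vacuum vector to
the vacuum vector, and the von Neumann algebra of $I$ onto that of $E$.
These data determine the modular groups, which are therefore
intertwined. So the fields
$\chi_k(X)=\sqrt{\zeta'(X)}\,\beta\big(\phi^{(k)}(\zeta(X))\big)$ obey
\eqref{dil}.

Since $\theta'(z_j)=\zeta'/z_j'$, the definition \eqref{beta} says that
$\chi=R\Psi$, where
\begin{equation}\label{R}
R(X)_{kj}=e_{k^*}(z_j)\,\frac{\sqrt{z_j'}}{\sqrt{\zeta'}}\,,\qquad
\big(R(X)\inv\big)_{jk}=e_k(z_j)\,\frac{\sqrt{z_j'}}{\sqrt{\zeta'}}\,;
\end{equation}
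the second formula is \eqref{orth}. Hence \eqref{flow} holds with
$O(X,Y)=R(X)\inv R(Y)$. By \eqref{fact}, this product has the entries
\[
\frac{\zeta(X)-\zeta(Y)}{z_j(X)-z_l(Y)}\cdot
\frac{\sqrt{z_j'(X)}\,\sqrt{z_l'(Y)}}{\sqrt{\zeta'(X)}\,\sqrt{\zeta'(Y)}}\,,
\]
and \eqref{moeb}, applied to $\zeta$, turns them into \eqref{mix}.
\hfill$\square$

\medskip

This contains Prop.\ 3 of \cite{RT}. To recognize the flow in the form
given there, suppose (after a rotation) that $-1\notin\overline E$.
Write $z=C(x)=\frac{1+ix}{1-ix}$, and let $(a_k,b_k)\subset\RR$ be the
components of $C\inv(E)$. The function $\zeta\inv(\theta(C(x)))$ is
rational of degree $n$, with zeros $a_k$ and poles $b_k$, and it is
positive on these intervals. After rescaling the variable $X$, it is
therefore the function
\begin{equation}\label{X}
X(x)=-\prod_k\frac{x-a_k}{x-b_k}
\end{equation}
of Casini and Huerta. Their differential equation follows by
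differentiating \eqref{mix}.

\medskip

{\bf Corollary 2:} {\sl The mixing matrix lies in $SO(n)$ and
solves\footnote{In terms of the modular time,
$\partial_tO=O\cdot YK(Y)$. The factor $Y$ here and the factor
$e^{-\pi t}$ in \eqref{flow} are absorbed if all derivatives are taken
with respect to $\log X$, as in \cite{CH,LMR}.}
\begin{equation}\label{ode}
\partial_YO(X,Y)=-\frac1{2\pi}\,O(X,Y)K(Y),\qquad
K_{jl}=2\pi\,\frac{\sqrt{z_j'}\sqrt{z_l'}}{z_j-z_l}\quad(j\neq l),
\end{equation}
with $K_{jj}=0$. For fixed $X_0>0$, the fields $O(X_0,X)\Psi(X)$
diagonalize the flow, and they differ from the images $\chi(X)$ under
$\beta$ by the constant unitary matrix $R(X_0)$.}

\medskip

{\em Proof:} $R$ is the transpose of $U$, up to a phase in each column,
so $O$ is unitary. By \eqref{mix}, $O(X,Y)^T=O(Y,X)=O(X,Y)\inv$. Hence
$O$ is real and orthogonal, and $\det O=1$ by continuity. It follows
that $\partial_YO(X,Y)\vert_{Y=X}=R(X)\inv R'(X)$ is antisymmetric, and
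\eqref{mix} shows that its off-diagonal entries are $-K_{jl}(X)/2\pi$.
This gives \eqref{ode}. The last claim is the identity
$\chi(X)=R(X_0)\,O(X_0,X)\Psi(X)$. \hfill$\square$

\medskip

By \eqref{ode}, $O(X_0,X)$ is the ordered exponential with which the
flow is diagonalized in \cite{RT}. All parts of their theorem are now
proved.

Their lemma on roots of unity becomes a consequence. In the case
\eqref{sym}, take $z_j=\eps^jz$ and $\sqrt{z_j'}=\eps^{j/2}\sqrt{z'}$.
Then \eqref{R} reads $R=n^{-1/2}z^MB$, where
$M={\rm diag}(\frac{n+1}2-k)$ and $B_{kj}=\eps^{(\frac12-k)j}$. So
\eqref{ode} states that $B\inv MB$ has zero diagonal and off-diagonal
entries $-\eps^{(j+l)/2}/(\eps^j-\eps^l)$.

\section{Arbitrary intervals}

To remove the assumption of symmetry, one only has to replace the
geometric sum by partial fractions.

\medskip

{\bf Proposition 3:} {\sl Every $n$-interval is of the form
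$\theta\inv(I)$, where $\theta$ is a Blaschke product of degree $n$
that admits a factorization with $k^*=k$. Hence Prop.\ 2 and Cor.\ 2
hold for all $n$-intervals.}

\medskip

{\em Proof:} Rotating if necessary, let the $n$-interval be the image
under $C$ of $\bigcup_k(a_k,b_k)$, with $a_1<b_1<\dots<a_n<b_n$ real.
The function \eqref{X} is positive exactly on these intervals, and
\[
X(x)=-1+\sum_k\frac{c_k}{b_k-x}\,,\qquad
c_k=(b_k-a_k)\prod_{l\neq k}\frac{b_k-a_l}{b_k-b_l}>0 .
\]
With $r_k(x)=\sqrt{c_k}/(b_k-x)$, this gives
\begin{equation}\label{pf}
\frac{X(x)-X(y)}{x-y}=\sum_k r_k(x)\,r_k(y).
\end{equation}
Putting $y=\bar x$ shows that $X$ maps the upper half-plane into
itself. For $z=C(x)$, define
\[
\theta(z)=C(X(x)),\qquad e_k(z)=\frac{1-ix}{1-iX(x)}\,r_k(x).
\]
Then $\theta$ is a Blaschke product of degree $n$, and the given
$n$-interval is the preimage of $I=C(\RR_+)$. The $e_k$ have no poles
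in the closed disc: $|1-iX|\geq1$ in the closed upper half-plane, the
pole of $r_k$ is cancelled by that of $X$, and $xr_k(x)$ is finite at
infinity. The identity
\[
C(x)-C(y)=\frac{2i(x-y)}{(1-ix)(1-iy)}
\]
turns \eqref{pf} into \eqref{fact}, and \eqref{real} holds because
$r_k$ and $X$ are real on $\RR$. \hfill$\square$

\section{The Ramond sector}

The periodic Ramond field $\psi_R(z)=\sum_{m\in\ZZ}\psi_{R,m}z^{-m}$ is
smeared as $\psi_R(f)=\oint f(z)\psi_R(z)\frac{dz}{2\pi iz}$. It obeys
\eqref{car} with complex conjugation in place of $\Gamma$. Its state
$\omega_R$ is the unique even state that vanishes on
$\psi_R(f)^*\psi_R(f)$ for all $f\in z\HH_+$; evenness fixes the
expectation value of the single zero mode. The product state
$\omega_R\otimes\omega$ on the graded tensor product $\otimes^t$ of the
two algebras is characterized in the same way. The following is
Prop.\ 4 of \cite{RT}.

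\medskip

{\bf Proposition 4:} {\sl The assignment
\[
\psi_R(z^2)\otimes^t\eins\mapsto\frac{\psi_R(z)+\psi_R(-z)}2\,,\qquad
\eins\otimes^t\psi(z^2)\mapsto\frac{\psi_R(z)-\psi_R(-z)}{2z}
\]
extends to a $*$-isomorphism $\beta_R$ with
$\omega_R\circ\beta_R=\omega_R\otimes\omega$.}

\medskip

{\em Proof:} It sends
$\eins\otimes^t\psi(g_1)+\psi_R(g_2)\otimes^t\eins$ to $\psi_R(Wg)$,
where $(Wg)(z)=zg_1(z^2)+g_2(z^2)$ is the unitary of Prop.\ 1 for
$\theta=z^2$. It satisfies
$\overline{Wg}=W(\Gamma g_1,\overline{g_2})$, and maps
$\HH_+\oplus z\HH_+$ into $z\HH_+$. The first property gives the
isomorphism, and the second identifies the even state
$\omega_R\circ\beta_R$. \hfill$\square$

\section{Conclusion}

Multilocal fermionization is the degree $n$ version of M\"obius
invariance, with \eqref{fact} in the role of \eqref{moeb}. This one
identity accounts for both parts of the theorem of Rehren and Tedesco.

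(1) At two points with the same image under $\theta$, it is an
orthogonality relation, and gives the isomorphism. The vacuum is
preserved by holomorphy.

(2) At two points with different images, it is the mixing matrix. The
differential equation of Casini and Huerta, and its diagonalization in
the symmetric case, are read off from it.

Since $\beta$ is given by the same formula as in \cite{RT}, the
multilocal currents and stress-energy tensors computed there are
unchanged.

\end{document}
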